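\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{{\mathbb C^n}}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\LL}{\mathcal L_\infty}
\newcommand{\LCT}{c_\infty}
\newcommand{\LPSH}{\mathfrak L(\mathbb C^n)}
\newcommand{\LPSHs}{\mathfrak L^*(\mathbb C^n)}
\newcommand{\bone}{\mathbf 1}

\begin{document}

\title[Global Demailly approximation]{Global Demailly approximation from H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Plurisubharmonic function of logarithmic growth, Bergman function, log canonical threshold}
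\subjclass[2020]{32U05, 32A25, 32W05}

\begin{abstract}
The paper gives a simple proof of the theorem of Bivi\`a-Ausina and Rashkovskii on polynomial approximation of plurisubharmonic functions of logarithmic growth in $\Cn$. The Ohsawa--Takegoshi--Manivel theorem is replaced by one application of H\"ormander's estimate, with a smooth weight, to an explicit function. Convergence of the log canonical thresholds at infinity, with rate $O(1/m)$, follows from Chebyshev's inequality. The theorem contains a parameter $\kappa>n$. It is proved here for all $\kappa\ge n+1$, with explicit constants, and is shown to be false for the remaining values.
\end{abstract}

\maketitle

\section{Introduction}

Many questions on plurisubharmonic (psh) functions can be reduced to the case of logarithms of moduli of holomorphic maps. On bounded pseudoconvex domains, the reduction is provided by Demailly's theorem \cite{D92}: a psh function $u$ is the limit of normalized logarithms of the Bergman functions for the weights $e^{-2mu}$, and both the Lelong numbers and the log canonical thresholds \cite{DK} pass to the limit. Its deep part is a lower bound for the Bergman function, which comes from the Ohsawa--Takegoshi extension theorem \cite{OT}.

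A counterpart for functions of logarithmic growth in $\Cn$ was obtained by Bivi\`a-Ausina and Rashkovskii \cite[Theorem 9.2]{BR}, who adapted a construction of Berman \cite{Berman}. Their approximants come from polynomial maps and also recover the logarithmic type and, if the {\L}ojasiewicz exponent is positive, the log canonical threshold at infinity. The proof has two substantial steps. The lower bound is taken from Manivel's version \cite{Man} of the extension theorem, and the thresholds are treated by H\"older's inequality with exponents depending on $m$ and on an auxiliary parameter.

The aim of this note is to simplify both steps. For the first one, we shrink the Fubini--Study measure to a given point $a$ by projective dilations. The ordinary H\"ormander estimate shows that the least weighted norm of an entire function with $f(a)=1$ can only grow in this process (Lemma~\ref{lem:mon}), and in the limit it suffices to test the function $f\equiv1$. No cut-off functions, singular weights or twisted estimates are involved, and no extension or division theorem is used. For the second step, we observe that the approximant exceeds $u$ by at most $\frac{n+1}{2m}\log(1+|z|^2)$ outside a set of finite volume, and that such a set does not affect integrability at infinity.

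The outcome is Theorem~\ref{thm:main}, which has all five assertions of \cite[Theorem 9.2]{BR}, with explicit constants and a rate of convergence. The original statement needs one correction. It allows any value $\kappa>n$ of a parameter in the upper bound, whereas for $n<\kappa<n+1$ approximants with the required bounds need not exist (Examples~\ref{ex:1} and \ref{ex:2}). Thus the theorem is proved here for every $\kappa$ for which it is true.

Several known ideas enter the argument. Proving extension theorems by monotonicity along a degenerating family is the method of Berndtsson and Lempert \cite{BL}, where the monotonicity comes from positivity of direct images. Changing the weight in an orthogonality relation before applying H\"ormander's estimate is a device of Berndtsson and Charpentier \cite{BC}; Chen \cite{Chen} combined it with a cut-off and a singular weight in his short proof of the Ohsawa--Takegoshi theorem. The test functions below are components of the smooth solution to Skoda's division problem \cite{Sk}. Closest to our approach are the derivations of extension from division theorems by Albesiano \cite{Alb}, Takakura \cite{Tak}, and Li, Meng, Ning and Zhou \cite{LMNZ}; the last paper also works with weights $(t+|z|^2)^{-\kappa}$ concentrating at a point, as $\kappa\to\infty$. The bound we arrive at (Proposition~\ref{prop:ext}) belongs to the circle of optimal extension theorems \cite{Bl}, \cite{GZ}, and our contribution there is the proof, not the statement.

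\medskip
Section~2 contains the definitions and H\"ormander's estimate. The proof of the approximation theorem occupies Sections~3 and~4. The two remaining sections are independent of it. In Section~5 we show that $\kappa\ge n+1$ is necessary, and in Section~6 we add a direct proof of the other principal result of \cite{BR}, the formula for the threshold of a toric function.

We use the following notation:

$\B_r(z)$ is the Euclidean ball of radius $r$ centered at $z$;

$\beta_n$ is the Lebesgue measure in $\Cn$;

$\Lambda(z)=\frac12\log(1+|z|^2)$, for a vector or a number $z$;

$d\mu=\frac{n!}{\pi^n}(1+|z|^2)^{-n-1}\beta_n$ is the Fubini--Study probability measure.

\section{Preliminaries}

\subsection{Characteristics at infinity}

We follow the terminology of \cite{BR}. The {\it logarithmic type} and the {\it {\L}ojasiewicz exponent at infinity} of a psh function $u\not\equiv-\infty$ in $\Cn$ are
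\[
\sigma_u=\limsup_{|z|\to\infty}\frac{u(z)}{\log|z|},\qquad
\LL(u)=\liminf_{|z|\to\infty}\frac{u(z)}{\log|z|}.
\]
The class $\LPSH$ is defined by the condition $\sigma_u<\infty$, and $\LPSHs$ consists of those $u\in\LPSH$ that tend to $+\infty$ at infinity. The {\it log canonical threshold at infinity} $\LCT(u)$ is the infimum of all $c>0$ for which $e^{-2cu}$ is integrable outside some compact set, with $\inf\emptyset=+\infty$.

\subsection{H\"ormander's estimate}

We write $H_\Phi(\xi,\eta)=\sum\Phi_{z_j\bar z_k}\xi_j\bar\eta_k$ for the Levi form of a smooth function $\Phi$. If $\Phi$ is strictly psh, the pointwise norm $|\alpha|_\Phi$ of a form $\alpha=\sum\alpha_k\,d\bar z_k$ is the least nonnegative number such that
\[
\Big|\sum_k\alpha_k\bar\xi_k\Big|^2\le|\alpha|^2_\Phi\,H_\Phi(\xi,\xi),\quad \xi\in\Cn.
\]
The only non-elementary fact we need is H\"ormander's theorem \cite{H}, in the formulation of \cite[Th\'eor\`eme 4.1]{D82}; see also \cite[Chapter VIII, \S6]{Dbook}. {\sl If $\Phi$ is smooth and strictly psh in $\Cn$, and $\alpha$ is a smooth $\bar\partial$-closed $(0,1)$-form, then $\bar\partial w=\alpha$ has a solution with $\int|w|^2e^{-\Phi}\beta_n\le\int|\alpha|_\Phi^2e^{-\Phi}\beta_n$, provided the last integral is finite.}

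A function $v$ orthogonal to the holomorphic ones has the least norm among all solutions of $\bar\partial w=\bar\partial v$. Therefore,
\begin{equation}\label{eq:H}
\int_\Cn|v|^2e^{-\Phi}\beta_n\le\int_\Cn|\bar\partial v|_\Phi^2\,e^{-\Phi}\beta_n
\end{equation}
for any smooth $v\in L^2(e^{-\Phi}\beta_n)$ orthogonal to all entire functions in that space.

\section{Minimal extensions from a point}

Fix $a\in\Cn$. After a unitary rotation, which preserves $\mu$, we have $a=(b,0,\dots,0)$ with $b\ge0$. The affine functions
\[
\ell_0=\frac{1+bz_1}{\sqrt{1+b^2}},\qquad \ell_1=\frac{z_1-b}{\sqrt{1+b^2}},\qquad \ell_j=z_j\quad(2\le j\le n)
\]
satisfy $\sum_0^n|\ell_j|^2=1+|z|^2$, and $\ell_1,\dots,\ell_n$ vanish at $a$. For $t>0$, set
\[
\rho_t=t|\ell_0|^2+\sum_{j=1}^n|\ell_j|^2,\qquad d\mu_t=\frac{n!}{\pi^n}\,\frac{t}{\rho_t^{n+1}}\,\beta_n,
\]
so that $\mu_1=\mu$. The projective transformation $w=(\ell_1,\dots,\ell_n)/\ell_0$ sends $a$ to $0$ and has Jacobian $\ell_0^{-n-1}$. It takes $\mu_t$ to $\frac{n!}{\pi^n}t(t+|w|^2)^{-n-1}\beta_n$, which is the image of $\mu$ under multiplication by $\sqrt t$. By dominated convergence,
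\begin{equation}\label{eq:delta}
\lim_{t\to0}\int_\Cn F\,d\mu_t=F(a)
\end{equation}
for any bounded continuous function $F$.

\begin{lemma}\label{lem:mon}
Let $\varphi$ be a smooth psh function in $\Cn$, bounded from below. Then
\[
M(t)=\inf\Big\{\int_\Cn|f|^2e^{-\varphi}d\mu_t:\ f\in\mathcal O(\Cn),\ f(a)=1\Big\}
\]
is attained for each $t>0$ and is a nonincreasing function of $t$.
\end{lemma}

\begin{proof}
Fix $t$ and denote $\rho=\rho_t$, $q_j=|\ell_j|^2/\rho$ for $1\le j\le n$. The entire functions in $L^2(e^{-\varphi}\mu_t)$ form a Hilbert space containing the constants. Hence the infimum is attained at some $f$, and $f$ is orthogonal to all functions in this space that vanish at $a$. Put $d\nu=|f|^2e^{-\varphi}d\mu_t$. We claim that
\begin{equation}\label{eq:moment}
\int_\Cn q_j\,d\nu\le\frac1n\int_\Cn(1-q_j)\,d\nu,\quad 1\le j\le n.
\end{equation}
This will be inequality \eqref{eq:H} for
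\[
v=f\,\bar\ell_j/\rho,\qquad \Phi=\varphi+n\log\rho.
\]

First, $|v|^2e^{-\Phi}=q_j|f|^2e^{-\varphi}\rho^{-n-1}$ is integrable. If $h\in L^2(e^{-\Phi}\beta_n)$ is entire, then $\ell_jh$ vanishes at $a$ and belongs to $L^2(e^{-\varphi}\mu_t)$ because $|\ell_j|^2\le\rho$. So
\[
\int_\Cn v\bar h\,e^{-\Phi}\beta_n=\int_\Cn f\,\overline{\ell_jh}\,e^{-\varphi}\rho^{-n-1}\beta_n=0.
\]

Next, write $\log\rho=L\circ G$, where $L(Z)=\log|Z|^2$ for $Z=(Z_0,\dots,Z_n)$ and $G=(\sqrt t\,\ell_0,\ell_1,\dots,\ell_n)$. The form $H_L$ at $Z$ is nonnegative with kernel $\C Z$, and $G$ is an affine isomorphism onto a hyperplane not containing $0$, so $\Phi$ is strictly psh. Since $\bar\ell_j/\rho=L_{Z_j}\circ G$, the Cauchy--Schwarz inequality for $H_L$ at $G(z)$ gives
\begin{align*}
\Big|\sum_k(\bar\ell_j/\rho)_{\bar z_k}\bar\xi_k\Big|^2=|H_L(e_j,G'\xi)|^2
&\le H_L(e_j,e_j)\,H_L(G'\xi,G'\xi)\\
&\le\frac{1-q_j}{\rho}\cdot\frac1n\,H_\Phi(\xi,\xi),
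\end{align*}
$e_j$ being the unit vector of the $Z_j$-axis. Thus
$|\bar\partial v|_\Phi^2e^{-\Phi}\le\frac1n(1-q_j)|f|^2e^{-\varphi}\rho^{-n-1}$, and \eqref{eq:moment} follows.

Now we vary the parameter. The inequalities $\rho_s\le\rho_{s'}\le(s'/s)\rho_s$ for $s<s'$ imply $(s/s')\mu_{s'}\le\mu_s\le(s'/s)^n\mu_{s'}$. This shows that $M$ is continuous, and it allows us to differentiate $I(s)=\int|f|^2e^{-\varphi}d\mu_s$ under the integral sign:
\[
tI'(t)=\int_\Cn\Big(1-(n+1)\frac{t|\ell_0|^2}{\rho}\Big)d\nu
=\sum_{j=1}^n\int_\Cn\big((n+1)q_j-1\big)\,d\nu\le0
\]
by \eqref{eq:moment}. As $M\le I$ and $M(t)=I(t)$, the upper right Dini derivative of $M$ at $t$ is nonpositive. A continuous function with this property at every point is nonincreasing.
\end{proof}

\begin{proposition}\label{prop:ext}
If $\varphi$ is psh in $\Cn$ and $\varphi(a)>-\infty$, then there is an entire function $f$ such that $f(a)=1$ and
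\[
\int_\Cn|f|^2e^{-\varphi}d\mu\le e^{-\varphi(a)}.
\]
\end{proposition}

\begin{proof}
If $\varphi$ is smooth and bounded from below, then Lemma~\ref{lem:mon}, the test function $f\equiv1$ and \eqref{eq:delta} give
\[
M(1)\le M(t)\le\int_\Cn e^{-\varphi}d\mu_t\longrightarrow e^{-\varphi(a)},\quad t\to0.
\]
In general, the standard mollifications $\varphi_k$ of $\max\{\varphi,-k\}$ at scale $1/k$ are functions of this kind and decrease to $\varphi$. The corresponding $f_k$ satisfy $\int|f_k|^2e^{-\varphi_i}d\mu\le e^{-\varphi(a)}$ for $k\ge i$, so a subsequence converges locally uniformly to an entire function $f$ with $f(a)=1$. It remains to apply Fatou's lemma, first as $k\to\infty$ and then as $i\to\infty$.
\end{proof}

\section{Bergman functions and polynomial approximation}

The approximants are constructed as in \cite{D92} and \cite{BR}. Given $u\in\LPSH$ and $m>0$, let $\cH_m$ be the space of entire functions with
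\[
\|f\|_m^2=\int_\Cn|f|^2e^{-2mu}d\mu<\infty.
\]
The ball $\B_r(z)$ has volume $\pi^nr^{2n}/n!$, so the mean value inequality for $|f|^2$ yields
\begin{equation}\label{eq:mean}
|f(z)|\le\|f\|_m\,r^{-n}\exp\Big\{m\sup_{\B_r(z)}u+(n+1)\Lambda(|z|+r)\Big\}.
\end{equation}
Taking $r=|z|\to\infty$, we see that any $f\in\cH_m$ is a polynomial with
\begin{equation}\label{eq:deg}
\deg f\le m\sigma_u+1.
\end{equation}
Hence $\cH_m$ has finite dimension $N_m$, which is positive by Proposition~\ref{prop:ext}. For an orthonormal basis $p_1,\dots,p_{N_m}$ of $\cH_m$, put
\begin{equation}\label{eq:um}
u_m(z)=\frac1{2m}\log\sum_{l=1}^{N_m}|p_l(z)|^2=\frac1m\log\sup\{|f(z)|:\ \|f\|_m\le1\}.
\end{equation}
Proposition~\ref{prop:ext} with $\varphi=2mu$ says that $u_m\ge u$, while \eqref{eq:mean} bounds $u_m$ from above. As $\Lambda\ge0$, we have obtained inequalities \eqref{eq:main} of the approximation theorem.

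\begin{theorem}\label{thm:main}
Let $u\in\LPSH$ and $\kappa\ge n+1$. For every $m>0$ there are polynomials $p_1,\dots,p_{N_m}$ such that $u_m=\frac1{2m}\log\sum_l|p_l|^2\in\LPSH$ satisfies:
\begin{enumerate}
\item[(i)] for all $z\in\Cn$ and $r>0$,
\begin{equation}\label{eq:main}
u(z)\le u_m(z)\le\sup_{\B_r(z)}u+\frac1m\Big[\kappa\Lambda(|z|+r)+\log\frac1{r^n}\Big],
\end{equation}
and $u_m\to u$ pointwise and in $L^1_{loc}(\Cn)$ as $m\to\infty$;
\item[(ii)] $u_m\in\LPSHs$ whenever $u\in\LPSHs$;
\item[(iii)] $\sigma_u\le\sigma_{u_m}\le\sigma_u+\frac1m$;
\item[(iv)] $\LCT(u_m)\le\LCT(u)$;
\item[(v)] if $\LL(u)>0$, then $\LCT(u_m)\to\LCT(u)$; more precisely, for all $m>0$,
\begin{equation}\label{eq:rate}
\LCT(u)\le\Big(1+\frac{n+1}{m\,\LL(u)}\Big)\LCT(u_m).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Letting $m\to\infty$ and then $r\to0$ in \eqref{eq:main}, we get the pointwise convergence, since $u$ is upper semicontinuous. On any compact set, $u\le u_m\le C$ for all $m\ge1$, so the convergence in $L^1_{loc}$ follows by dominated convergence. The inequality $u\le u_m$ implies (ii), (iv) and the first half of (iii). The second half is \eqref{eq:deg}.

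For (v), consider the set $E=\{u_m>u+\frac{n+1}m\Lambda\}$. Its volume is finite:
\[
N_m=\sum_l\|p_l\|_m^2=\frac{n!}{\pi^n}\int_\Cn e^{2m(u_m-u)-2(n+1)\Lambda}\beta_n\ge\frac{n!}{\pi^n}\,{\rm Vol}(E).
\]
Let $0<\gamma<\LL(u)$ and $\theta=1+\frac{n+1}{m\gamma}$. Outside a ball we have $u\ge\gamma\Lambda\ge0$, so $u_m\le\theta u$ there, except on $E$. Consequently, outside this ball,
\[
e^{-2c\theta u}\le\chi_E+e^{-2cu_m},\quad c>0,
\]
where $\chi_E$ is the characteristic function of $E$. This gives $\LCT(u)\le\theta\,\LCT(u_m)$. Letting $\gamma\to\LL(u)$, we get \eqref{eq:rate} and, in view of (iv), the convergence.
\end{proof}

\begin{remark}
In \cite{BR}, the bounds in (i) read
\begin{equation}\label{eq:BR}
u(z)-\frac{C_1}m\le u_m(z)\le\sup_{\B_r(z)}u+\frac1m\Big[\kappa\Lambda(|z|+r)+\log\frac{C_2}{r^n}\Big]
\end{equation}
with some constants independent of $u$ and $m$. By \eqref{eq:main}, any $C_1\ge0$ and $C_2\ge1$ will do. The identity for $N_m$ used in (v) is also the starting point of the H\"older arguments in \cite{DK} and \cite{BR}.
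\end{remark}

\section{The range of $\kappa$}

Here we show that, for $n<\kappa<n+1$, inequalities \eqref{eq:BR} cannot be ensured by any choice of the polynomials.

\begin{example}\label{ex:1}
Let $u_m=\frac1m\log|P|$, with a polynomial map $P$, satisfy \eqref{eq:BR}. Taking $r=|z|\to\infty$, we get
\[
m\sigma_u\le\deg P\le m\sigma_u+\kappa-n.
\]
If $u=\Lambda$ and the fractional part of $m$ lies in $(0,n+1-\kappa)$, there is no integer between these bounds. It follows that, for such $\kappa$, the constant in the extension estimate quoted in \cite[Section 9]{BR} cannot be independent of the point.
\end{example}

Excluding large radii does not help.

\begin{example}\label{ex:2}
Suppose that \eqref{eq:BR} can be achieved for $m=1$ and just one $r>0$, with constants independent of $u$. Fix $\delta\in(0,1)$, an integer $K\ge(n+\kappa+1)/\delta$, and affine functions $A_1,\dots,A_K$ with $A_j(0)=1$ whose zero hyperplanes are in general position. Let $S$ be the set of the $\binom Kn$ points where $n$ of the hyperplanes meet. Each product of $K-n$ distinct $A_j$ vanishes at all points of $S$ but one. By a dimension count, these products, normalized, form a Lagrange basis $\{\lambda_p\}_{p\in S}$ for the polynomials of degree at most $K-n$; cf.\ \cite{CY}.

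Let $\log|P_R|$ be the approximant of
\[
u^R(z)=\delta\Lambda(z)+(1-\delta)\sum_j\log|A_j(z/R)|,\quad R\gg1.
\]
The upper bound in \eqref{eq:BR} gives $\deg P_R\le\delta+(1-\delta)K+\kappa\le K-n$ and, as $R\to\infty$,
\[
|P_R(0)|=O(1),\qquad |P_R(Rp)|=O\big(R^{\kappa+\delta-n(1-\delta)}\big),\quad p\in S.
\]
Since $u^R\to\delta\Lambda$, the lower bound provides a fixed point $a$ with $|P_R(a)-P_R(0)|\ge1$ for all large $R$. By Lagrange's formula for $P_R(Rz)$,
\[
1\le\sum_{p\in S}|P_R(Rp)|\,|\lambda_p(a/R)-\lambda_p(0)|=O\big(R^{\kappa-(n+1)(1-\delta)}\big).
\]
As $\delta$ is arbitrary, $\kappa\ge n+1$.
\end{example}

\section{Toric functions}

Let $u\in\LPSHs$ depend only on $|z_1|,\dots,|z_n|$, and let $u^+=\max\{u,0\}$. The function $U(x)=u^+(e^{x_1},\dots,e^{x_n})$ is convex on $\Rn$, and $\psi(x)=\lim_{s\to+\infty}U(sx)/s$ is the supporting function of a compact convex set $\Gamma_{u,\infty}$, the {\it indicator diagram of $u$ at infinity}. Denote $\bone=(1,\dots,1)$.

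The following result is \cite[Theorem 7.2]{BR}. It is proved there first for indicators and then by a uniform comparison of $u$ with its indicator. The standard integrability criterion for log-concave functions, used in the local case by Guenancia \cite{Gue}, applies directly to $u$.

\begin{theorem}
Let $u\in\LPSHs$ be toric, let $c>0$, and let $K$ be a compact set containing the unit polydisk. Then $e^{-2cu}$ is integrable on $\Cn\setminus K$ if and only if $c\,\psi(x)>\langle\bone,x\rangle$ for all $x\ne0$, that is, $c^{-1}\bone\in{\rm int}\,\Gamma_{u,\infty}$. The infimum of such $c$ is thus $\LCT(u)$.
\end{theorem}

\begin{proof}
The function $u$ is nondecreasing in each $|z_k|$. Its restrictions to the coordinate axes are radial, subharmonic and not identically $-\infty$, hence finite off the origin. So $u$ is bounded from below outside $K$, and the condition in question is the finiteness of
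\[
\int_\Cn e^{-2cu^+}\beta_n=(2\pi)^n\int_\Rn e^{-2g(x)}dx,\qquad g(x)=c\,U(x)-\langle\bone,x\rangle.
\]
If the open convex set $V=\{g<g(0)+1\}$ is unbounded, it has infinite volume and the integral diverges. If $V$ is bounded, then $g(x)\ge\epsilon|x|-C$ with some $\epsilon>0$ by convexity, and the integral converges. Finally, $V$ is unbounded exactly when it contains a ray from $0$, that is, when $\lim_{s\to+\infty}g(sx)/s=c\,\psi(x)-\langle\bone,x\rangle\le0$ for some $x\ne0$.
\end{proof}

\end{document}
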